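\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Par}{\mathsf{P}}
\newcommand{\Ri}{\mathsf{R}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\brick}{\mathbf{brick}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
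\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Maximal torus actions on compactified braid varieties]{Maximal torus actions on compactified braid varieties and polytopal subword complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bossinger, Gorsky and Simental proved that the cluster dilation group of a braid variety of finite type acts on its brick compactifications. We give a necessary and sufficient condition for the connected dilation group of any cluster variety to act on a normal projective compactification. It holds for every log Calabi--Yau compactification. We then find a maximal torus of the automorphism group of every brick variety, in every symmetrizable Kac--Moody type. This torus can be much larger than the dilation group, and its rank counts certain non-relations in the Bruhat order. There are two applications. First, we classify toric brick varieties, and show that the words in the classification have polytopal subword complexes, in every Coxeter group and even when they have double roots. Second, we determine the partial flag varieties in which the dilation group is a maximal torus for every projected Richardson variety.
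\end{abstract}

\maketitle

\section{Introduction}

\subsection{Actions on cluster varieties}
Let $A$ be a cluster algebra of geometric type over $\C$, with frozen variables inverted. A \emph{cluster dilation} is an automorphism of $A$ for which every cluster variable is an eigenvector. Cluster dilations form a diagonalizable group $\TT_A$, with identity component $\TT_A^\circ$. By a \emph{cluster variety} $\cA$ we mean the spectrum of $A$, the spectrum of the upper cluster algebra, or the union of the cluster tori. We always assume that $\cA$ is a normal variety. A \emph{partial compactification} is a quasi-projective variety $X$ containing $\cA$ as a dense open set. Its \emph{boundary divisors} are the prime divisors disjoint from $\cA$.

\begin{question}[{\cite[Question 1.1]{BGS}}]\label{q}
For which partial compactifications does the action of $\TT_A$ extend?
\end{question}

The main theorem of Bossinger, Gorsky and Simental \cite[Theorem 1.2]{BGS} says that the action extends to brick varieties and to closed Richardson varieties of simple algebraic groups. It is proved with weaves and explicit charts. Our first result treats all cluster varieties. Let $\Omega=\bigwedge_j d\log x_j$ be the volume form of a cluster $(x_j)$. Up to sign, it does not depend on the cluster.

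\begin{theorem}\label{thm:cluster}
Let $X$ be a normal partial compactification of a cluster variety $\cA$.
\begin{enumerate}
\item The action of $\TT_A^\circ$ extends to a normal partial compactification $X'\supseteq X$ with $\operatorname{codim}(X'\setminus X)\geq2$ if and only if the valuation $\ord_E$ is $\TT_A^\circ$-invariant for every boundary divisor $E$. If $X$ is proper over an affine variety, for instance projective, then $X'=X$.
\item This condition holds if $\Omega$ has a pole along every boundary divisor, and in particular if $(X,X\setminus\cA)$ is a log Calabi--Yau pair. If in addition $\Pic(\cA)$ is torsion, the action of all of $\TT_A$ extends in the same way.
\item If $\cA$ is the spectrum of the upper cluster algebra or the union of the cluster tori, then every connected linear algebraic group acting on $\cA$ acts by cluster dilations.
\end{enumerate}
\end{theorem}

The enlargement $X'$ is needed because one may delete from $X$ a boundary point that is not fixed. The hypothesis on $\Pic(\cA)$ cannot simply be dropped, see Example \ref{ex:flop}. The proof combines classical arguments on linearization with the birational view of cluster varieties of Gross, Hacking and Keel \cite{GHK}. Compactifications satisfying the pole condition in (2) are also studied in \cite{EFMS}.

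Part (3) says that no larger connected group acts on $\cA$. A compactification may still carry a larger torus, which then moves the boundary. The rest of the paper determines when this happens.

\subsection{Brick varieties}
Let $\G$ be a symmetrizable Kac--Moody group with opposite Borel subgroups $\B_\pm$, maximal torus $T=\B_+\cap\B_-$ and Weyl group $W$. Let $\bi=i_1\cdots i_r$ be a word with Demazure product $\delta=\delta(\bi)$. Escobar's brick variety $\brick(\bi)$ \cite{Esc} is a smooth compactification of the braid variety $X(\bi)$, of dimension $r-\ell(\delta)$. Let $\TT_\bi$ be the identity component of the group of automorphisms of $\brick(\bi)$ that preserve $X(\bi)$. In finite type this is the cluster dilation group, by Theorem \ref{thm:cluster}.

The \emph{minimal complexity} of a variety is its dimension minus the largest rank of a torus acting faithfully on it. In \cite{BGS}, the minimal complexity of $\brick(\bi)$ is bounded above by the number of mutable variables, and the bound is shown to be strict for $\bi=111$. To state the exact value, define
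\[
w_0=e,\quad w_t=\max(w_{t-1},w_{t-1}s_{i_t}),\qquad\qquad v_r=\delta,\quad v_{t-1}=\min(v_t,v_ts_{i_t}).
\]
Thus $w_t=\delta(i_1\cdots i_t)$, and $(v_t)$ is the positive distinguished subexpression for $\delta$ \cite{MR}. (In finite type, the longest element will be written $w_\circ$.) We call a position $t\in[r]$
\begin{itemize}
\item \emph{free} if $v_t=v_{t-1}$;
\item \emph{stationary} if $v_t=v_{t-1}$ and $w_t=w_{t-1}$;
\item \emph{split} if $v_{t-1}s_{i_t}\not\leq w_ts_{i_t}$.
\end{itemize}
These definitions make sense in any Coxeter group.

\begin{theorem}\label{thm:brick}
The centralizer $\mathbb S_\bi$ of $T$ in $\Aut^\circ(\brick(\bi))$ is a maximal torus. Moreover:
\begin{enumerate}
\item The rank of $\mathbb S_\bi$ is the number of free split positions. Hence the minimal complexity of $\brick(\bi)$ is
\[
\#\{t\in[r]\mid v_t<v_ts_{i_t}\leq w_ts_{i_t}\}.
\]
\item The group $\TT_\bi$ is a subtorus of $\mathbb S_\bi$. Its corank is the number of stationary split positions.
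\end{enumerate}
\end{theorem}

The corank in (2) is unbounded already for $\G=\mathrm{SL}_2$. Our argument also applies to Bott--Samelson varieties of arbitrary words (Remark \ref{rem:BS}). For reduced words in finite type, their automorphism groups were studied in \cite{CKP}.

\subsection{Toric brick varieties and subword complexes}
By \cite[Theorem 1.4]{BGS}, a brick variety of finite type is toric for $\TT_\bi$ exactly when $\bi$ is double root free in the sense of Pilaud and Stump \cite{PS2}. We can now allow any torus.

\begin{theorem}\label{thm:toric}
For a word $\bi$ in any Coxeter system, the following are equivalent.
\begin{itemize}
\item[(a)] Every Bruhat interval $[v_t,w_t]$ is a lattice.
\item[(b)] Every free position is split.
\item[(c)] Deleting the stationary letters of $\bi$ leaves a double root free word.
\end{itemize}
If $W$ is the Weyl group of $\G$, they are also equivalent to:
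\begin{itemize}
\item[(d)] $\brick(\bi)$ is a toric variety.
\end{itemize}
\end{theorem}

Knutson and Miller \cite{KM} asked whether the spherical subword complexes $\Delta(\bi,\delta(\bi))$ are polytopal. This holds for root independent words \cite{PS1} and for double root free words in finite Weyl groups \cite[Theorem 1.6]{BGS}. Li \cite{Li} has since treated double root free words combinatorially, for general Coxeter systems. When $\brick(\bi)$ is toric but $\bi$ has a double root, the moment polytope has too many vertices to realize the subword complex. Nevertheless, a realization exists.

\begin{theorem}\label{thm:polytopal}
If a word $\bi$ in any Coxeter system satisfies the conditions of Theorem \ref{thm:toric}, then $\Delta(\bi,\delta(\bi))$ is the boundary complex of a simplicial polytope. In particular, this holds whenever $\brick(\bi)$ is toric.
\end{theorem}

The proof uses the cones that Gao and Gui \cite{GG} attach to lattice Bruhat intervals.

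\subsection{Richardson varieties}
Theorem \ref{thm:brick} is proved by gluing tori that act on Richardson varieties $\Ri_{v,w}\subseteq\G/\B_+$. Let $d_{v,w}$ be the Kazhdan--Lusztig $d$-invariant.

\begin{theorem}\label{thm:richardson}
In every symmetrizable Kac--Moody type, the centralizer $\TT_{v,w}$ of $T$ in $\Aut^\circ(\Ri_{v,w})$ is a maximal torus. It has rank $d_{v,w}$ and preserves every Richardson stratum. In finite type it is the cluster dilation group.
\end{theorem}

In finite type, the action of a torus of this rank is \cite[Theorem 1.7]{BGS}, which answered a question of \cite{GKSB}. See \cite{MT} for open Richardson varieties of affine type $A$ that are tori.

Now let $\G$ be a simple algebraic group, and let $\Par\supseteq\B_+$ be a proper parabolic subgroup with Levi root system $\Phi_\Par$. A \emph{projected Richardson variety} $\Pi\subseteq\G/\Par$ is the image of a Richardson variety, and $\Ri_{v,w}$ is a \emph{model} of $\Pi$ if it maps birationally onto $\Pi$. In that case $\TT_{v,w}$ acts faithfully on $\Pi$ \cite[Corollary 6.4]{BGS}.

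\begin{theorem}\label{thm:projected}
The following are equivalent.
\begin{itemize}
\item[(a)] For every projected Richardson variety $\Pi\subseteq\G/\Par$ with model $\Ri_{v,w}$, the torus $\TT_{v,w}$ is maximal in $\Aut^\circ(\Pi)$.
\item[(b)] Either $\G$ is simply laced, or $\Phi_\Par$ has no long roots, or $\G$ has type $B_n$ and $\Phi_\Par$ is the standard subsystem $B_m$ for some $m<n$.
\end{itemize}
When these hold, $\Pi$ is toric if and only if $[v,w]$ is a lattice.
\end{theorem}

For positroid varieties, the toric case was settled by McNeill \cite{McN}. When (b) fails, we exhibit a counterexample to (a), but we do not compute the maximal torus of every individual $\Pi$.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects background. Theorem \ref{thm:cluster} is proved in Section \ref{sec:extension}, Theorems \ref{thm:richardson} and \ref{thm:brick} in Section \ref{sec:tori}, Theorems \ref{thm:toric} and \ref{thm:polytopal} in Section \ref{sec:toric}, and Theorem \ref{thm:projected} in Section \ref{sec:projected}. Section \ref{sec:examples} contains examples.

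\section{Preliminaries}\label{sec:prelim}

\subsection{Bruhat intervals and words}
Fix a simple reflection $s$ and write $x^-=\min(x,xs)$, $x^+=\max(x,xs)$. By the lifting property \cite[Proposition 2.2.7]{BB}, both maps preserve the Bruhat order. Hence $x\leq y^+$ if and only if $x^-\leq y$.

An interval is \emph{$s$-saturated} if it has the form $[v,ws]$ with $v<vs$, $w<ws$ and $v\leq w$. Its \emph{lower half} is $[v,w]$ and its \emph{upper half} is $[vs,ws]$. It is \emph{split} if $vs\not\leq w$. In that case $x<xs$ for all $x\in[v,w]$, and $x\mapsto xs$ is an isomorphism between the two halves.

By definition, $-d_{v,w}$ is the coefficient of $q^{\ell(w)-\ell(v)-1}$ in the $R$-polynomial $R_{v,w}(q)$. For a saturated interval we have $R_{vs,ws}=R_{v,w}$ and $R_{v,ws}=(q-1)R_{v,w}+qR_{vs,w}$. Therefore
\begin{equation}\label{eq:d}
d_{vs,ws}=d_{v,w},\qquad d_{v,ws}=d_{v,w}+\begin{cases}1&\text{if $[v,ws]$ is split,}\\0&\text{otherwise.}\end{cases}
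\end{equation}
An interval $[v,w]$ is a lattice if and only if $d_{v,w}=\ell(w)-\ell(v)$. This is due to Brenti and Dyer; see \cite[Theorem 2.1]{GG} and the references after it. Since subintervals of lattices are lattices, \eqref{eq:d} gives the following.

\begin{lemma}\label{lem:lattice}
One half of a saturated interval is a lattice if and only if the other is. The whole interval is a lattice if and only if it is split and its halves are lattices.
\end{lemma}

For a word $\bi$, downward induction gives $v_t\leq w_t$. So $v_0=e$, and there are $r-\ell(\delta)$ free positions. Put
\[
I_t=[v_t,w_t],\qquad J_t=[v_{t-1},w_t].
\]
The interval $J_t$ is $s_{i_t}$-saturated, and it is split exactly when $t$ is split. The interval $I_t$ is $J_t$ if $t$ is free, and its upper half otherwise. The interval $I_{t-1}$ is $J_t$ if $w_t=w_{t-1}$, and its lower half otherwise.

The faces of $\Delta(\bi,\delta)$ are the sets of positions whose deletion does not change the Demazure product. In any Coxeter system, $\bi$ is double root free if and only if every subword with product $\delta$ is reduced \cite[Proposition 5.7]{BGS}.

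\subsection{Richardson and brick varieties}\label{sec:varieties}
All varieties are complex. A \emph{log Calabi--Yau pair} $(X,D)$ is a log canonical pair with $X$ normal and projective, $D$ reduced and $K_X+D\sim0$.

Let $C_w=\B_+w\B_+/\B_+$ and $C^v=\B_-v\B_+/\B_+$, with closures $X_w$ and $X^v$. For $v\leq w$ put $\Ri^\circ_{v,w}=C^v\cap C_w$ and $\Ri_{v,w}=X^v\cap X_w$. We use the following facts.
\begin{itemize}
\item The cells $C^v$ and $C_w$ meet transversally, and $C_v\times\Ri^\circ_{v,w}$ is isomorphic to an open subset of $C_w$ \cite[Section 7.3]{Kum}. In particular, $\Ri^\circ_{v,w}$ is smooth and irreducible.
\item The variety $\Ri_{v,w}$ is irreducible and normal, and $(\Ri_{v,w},\Ri_{v,w}\setminus\Ri^\circ_{v,w})$ is a log Calabi--Yau pair \cite[Theorem 3.2 and Section 4]{KS}. Log canonicity follows by letting $N\to\infty$ in that theorem, which also shows that $\Ri_{v,w}$ has rational singularities.
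\end{itemize}

Let $\pi_i:\G/\B_+\to\G/\Par_i$ be the $\PP^1$-bundle attached to $s_i$. Then
\[
\brick(\bi)=\{(\B^0,\dots,\B^r)\mid \B^0=\B_+,\ \B^r=\delta\B_+,\ \pi_{i_t}(\B^{t-1})=\pi_{i_t}(\B^t)\text{ for all }t\}.
\]
Put $D_t=\{\B^{t-1}=\B^t\}$ and $X(\bi)=\brick(\bi)\setminus\bigcup D_t$. Dropping the condition on $\B^r$ gives the Bott--Samelson variety. Its map to $X_\delta$ is a trivial fibration over $C_\delta$, compatibly with the $D_t$. Hence $\brick(\bi)$ is smooth and irreducible, and $\bigcup D_t$ has simple normal crossings. The canonical bundle formula \cite[Section 8.1]{Kum} shows that $(\brick(\bi),\bigcup D_t)$ is a log Calabi--Yau pair. The varieties $X(\bi)$ and $\Ri^\circ_{v,w}$ are quasi-affine. In finite type their coordinate rings are cluster algebras equal to their upper cluster algebras, and their dilation groups are connected \cite{CGGLSS,BGS}.

\subsection{Automorphism groups}
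The projective varieties $X$ that we consider are unirational, so $\Aut^\circ(X)$ is a linear algebraic group. If $T$ acts on $X$, let $Z(X)$ be the centralizer of the image of $T$ in $\Aut^\circ(X)$. It is connected and contains a maximal torus of $\Aut^\circ(X)$. Its Lie algebra is the space of $T$-invariant vector fields on $X$.

We use Blanchard's lemma \cite[Theorem 7.2.1]{Bri1} in the following form. If $X\to Y$ is a surjection of projective varieties with connected fibers and $Y$ is normal, then an action of a connected algebraic group on $X$ descends uniquely to $Y$.

\section{Extending cluster dilations}\label{sec:extension}

\subsection{An extension criterion}

\begin{proposition}\label{prop:extend}
Let $X$ be a normal quasi-projective variety, and let a linear algebraic group $H$ act on a dense open set $U\subseteq X$. Assume that $H$ fixes $\ord_E$ for every prime divisor $E\subseteq X\setminus U$, and that $H$ is connected or $\Pic(U)$ is torsion. Then the action extends to a normal quasi-projective variety $X'$ that contains $X$ as an open set with complement of codimension at least two. If $X$ is proper over an affine variety, then $X'=X$.
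\end{proposition}

\begin{proof}
Choose a very ample line bundle $L$ on $X$ such that $L|_U$ is $H$-linearized. Some power of any very ample bundle will do; for connected $H$ see \cite[Section 5.2]{Bri2}. Then $H^0(U,L)$ is a rational $H$-module.

Fix a prime divisor $E\subseteq X\setminus U$. The ratio of two sections is a rational function, and $\ord_E$ is invariant on functions. So $\ord_E(g\sigma)-\ord_E(\sigma)$ does not depend on the nonzero section $\sigma\in H^0(U,L)$, and it defines a homomorphism $H\to\Z$. This homomorphism is trivial, because $H^\circ$ has finite index and is generated by divisible subgroups. By normality, $H^0(X,L)$ is therefore a submodule of $H^0(U,L)$.

Choose a finite-dimensional submodule $V\subseteq H^0(X,L)$ that embeds $X$ in $\PP(V^*)$. The embedding is equivariant on $U$, so $H$ preserves the closure of $X$. Let $X'=\bigcup_g gX$, a normal open subset of this closure. A prime divisor of $X'$ has a translate $E$ that meets $X$. If $E$ meets $U$, so do all its translates. Otherwise $\ord_E$ is invariant, so $gE=E$ for all $g$. Hence every prime divisor of $X'$ meets $X$.

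Finally, a proper map from $X$ to an affine variety extends to $X'$ by normality. Then $X\hookrightarrow X'$ is proper, so $X=X'$.
\end{proof}

\subsection{Log Calabi--Yau varieties}
Call a rational top form \emph{logarithmic} if it has at most a simple pole along every divisorial valuation. Call a normal quasi-affine variety $U$ \emph{log Calabi--Yau} if the logarithmic forms that are regular on its smooth locus make up a line $\C\omega$. The divisorial valuations along which $\omega$ has a pole are called \emph{polar}.

If $(X,D)$ is a log Calabi--Yau pair and $X\setminus D$ is quasi-affine, then $X\setminus D$ is log Calabi--Yau and the components of $D$ are polar. Indeed, the form with divisor $-D$ is logarithmic, and any other logarithmic form regular on the smooth locus of $X\setminus D$ is its multiple by a regular function on $X$. For a torus we have $\omega=\Omega$, and the polar valuations are the monomial valuations
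\[
\nu_n\Big(\sum c_mx^m\Big)=\min\{\langle m,n\rangle\mid c_m\neq0\},
\]
where $n$ is a primitive cocharacter \cite[Section 1]{GHK}. The second assertion of the next lemma goes back to Iitaka \cite{Iit}.

\begin{lemma}\label{lem:logCY}
A connected linear algebraic group $H$ acting on a log Calabi--Yau variety $U$ fixes every polar valuation, and it acts through a torus.
\end{lemma}

\begin{proof}
The group preserves $\C\omega$, so it permutes the polar valuations. These form a countable set: on a smooth projective model where $\operatorname{div}\omega$ has simple normal crossings, each of them is monomial at a stratum of the divisor of poles. The stabilizer of a valuation $\nu$ is the common stabilizer of the subspaces $\{\nu\geq k\}$ of the rational module $\C[U]$, so it is closed. A closed subgroup of countable index in a connected complex algebraic group is the whole group.

A nontrivial action of the additive group would give a smooth open subset $\mathbb A^1\times V\subseteq U$. A nonzero top form regular there has a pole of order at least two along $\infty\times V$. So the image of $H$ has no nontrivial unipotent elements, and it is a torus.
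\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cluster}]
(1) Sufficiency is Proposition \ref{prop:extend}. Conversely, a connected group acting on $X'$ and preserving $\cA$ preserves each component of $X'\setminus\cA$.

(2) The group $\TT_A$ acts on a cluster torus by translations, so it fixes every $\nu_n$. A boundary divisor along which $\Omega$ has a pole gives one of these valuations, and Proposition \ref{prop:extend} applies. If $(X,D)$ is a log Calabi--Yau pair with $X\setminus D=\cA$, the form with divisor $-D$ is logarithmic and regular on a cluster torus. It is therefore a scalar multiple of $\Omega$.

(3) Every function regular on all the cluster tori is regular on $\cA$. So their union has a complement of codimension at least two, and $\Omega$ is regular on the smooth locus of $\cA$. Thus $\cA$ is log Calabi--Yau with $\omega=\Omega$. Let $g$ belong to a connected linear algebraic group acting on $\cA$, and fix a cluster $(x_j)$. Then $g^*x_j$ is a Laurent polynomial in this cluster, and Lemma \ref{lem:logCY} gives $\nu_n(g^*x_j)=\nu_n(x_j)$ for all $n$. So $g^*x_j$ has the same Newton polytope as $x_j$, and $g^*x_j\in\C^\times x_j$.
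\end{proof}

\section{Maximal tori of Richardson and brick varieties}\label{sec:tori}

\subsection{Richardson varieties}
Put $\TT_{v,w}=Z(\Ri_{v,w})$.

\begin{proposition}\label{prop:R}
The group $\TT_{v,w}$ is a maximal torus of $\Aut^\circ(\Ri_{v,w})$ and preserves every stratum. Every action of a connected linear algebraic group on $\Ri^\circ_{v,w}$ factors through $\TT_{v,w}$.
\end{proposition}

\begin{proof}
Being connected, $\TT_{v,w}$ fixes each of the finitely many $T$-fixed points. Let $\gamma$ be a regular dominant cocharacter of $T$. A point $p$ lies in $C_x$ if and only if $\gamma(z)p\to x\B_+$ as $z\to0$. It lies in $C^x$ if and only if the same holds as $z\to\infty$. Since $\TT_{v,w}$ commutes with $\gamma$, it preserves every stratum. By Lemma \ref{lem:logCY} it is a torus, and hence a maximal one.

By Lemma \ref{lem:logCY} and Proposition \ref{prop:extend}, an action of a connected linear algebraic group on $\Ri^\circ_{v,w}$ extends to $\Ri_{v,w}$. The identity component of the stabilizer of $\Ri^\circ_{v,w}$ in $\Aut^\circ(\Ri_{v,w})$ is a torus, again by Lemma \ref{lem:logCY}. It contains the maximal torus $\TT_{v,w}$, so the two are equal.
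\end{proof}

Let $[v,ws]$ be $s$-saturated, and let $\pi$ be the $\PP^1$-bundle attached to $s$. Then $\Ri_{v,ws}$ is a $\PP^1$-bundle over its image $\Pi$, which is therefore normal. Each of the halves $\Ri_{v,w}$ and $\Ri_{vs,ws}$ meets a fiber of this bundle in one point or in the whole fiber, and maps birationally onto $\Pi$. By Blanchard's lemma, the three corresponding tori act on $\Pi$.

\begin{proposition}\label{prop:bundle}
The tori $\TT_{v,ws}$, $\TT_{v,w}$ and $\TT_{vs,ws}$ have the same image in $\Aut(\Pi)$. The last two act faithfully on $\Pi$. The kernel of the first is $\C^\times$ if $[v,ws]$ is split, and is trivial otherwise.
\end{proposition}

\begin{proof}
Faithfulness follows from birationality. Since $\TT_{v,ws}$ preserves both halves and commutes with $T$, its image lies in the other two images.

Let $M=\pi(C_w)\cap\pi(C^v)$, an open subset of $\Pi$. Over $M$ the bundle has two sections,
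\[
\Sigma_0=\Ri^\circ_{v,w}\sqcup\Ri^\circ_{vs,w}\subseteq C_w,\qquad
\Sigma_1=\Ri^\circ_{vs,ws}\sqcup\Ri^\circ_{vs,w}\subseteq C^{vs}.
\]
Their complement in $\pi^{-1}(M)$ is $\Ri^\circ_{v,ws}$. By transversality of the cells, their scheme-theoretic intersection is $\Ri^\circ_{vs,w}$. Its image $N\subseteq M$ is empty in the split case, and is a reduced irreducible divisor otherwise.

Write $\pi^{-1}(M)=\PP(\mathcal E)$, and let $L_0,L_1\subseteq\mathcal E$ be the line subbundles giving the two sections. They coincide along $N$, which gives an isomorphism $\theta:L_0|_N\to L_1|_N$. Near $N$ they are spanned by $e$ and $e+ze'$, where $e,e'$ is a frame of $\mathcal E$ and $z$ is an equation of $N$. Therefore
\begin{equation}\label{eq:glue}
\mathcal E^\vee=\{(f_0,f_1)\in L_0^\vee\oplus L_1^\vee\mid f_0|_N=f_1|_N\circ\theta\}.
\end{equation}

Let $H$ be $\TT_{v,w}$ or $\TT_{vs,ws}$. It preserves $M$ and $N$ by Proposition \ref{prop:R}. Since $H$ is a torus and $M$ is normal, we may linearize $L_0$ and $L_1$. If $N\neq\emptyset$, then $(h\theta)/\theta$ is an invertible function on $H\times N$. By Rosenlicht's lemma it is a product of a function on $H$ and a function on $N$. Setting $h=1$ shows that the second factor is constant, so $\theta$ is an eigenvector. After twisting $L_1$ by a character, $\theta$ is invariant. Now \eqref{eq:glue} lifts the action of $H$ to $\PP(\mathcal E)$, preserving both sections. By Proposition \ref{prop:R}, the lifted action on $\Ri^\circ_{v,ws}$ factors through $\TT_{v,ws}$. So the three images agree.

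The kernel of $\TT_{v,ws}\to\Aut(\Pi)$ fixes $\Sigma_0$ and $\Sigma_1$ pointwise, and acts on the normal bundle of $\Sigma_0$ by a character $\chi$. This character is injective, because an automorphism of $\PP^1$ with two fixed points is determined by its derivative at one of them. If $N\neq\emptyset$, the tangent spaces of the two sections span the tangent space of $\PP(\mathcal E)$ at a general point of their intersection, so $\chi$ is trivial. If $N=\emptyset$, then $\mathcal E=L_0\oplus L_1$. Scaling $L_0$ gives an action of $\C^\times$ on $\Ri^\circ_{v,ws}$, which lies in the kernel by Proposition \ref{prop:R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:richardson}]
If $ws<w$, then $[v,w]$ is $s$-saturated or is the upper half of an $s$-saturated interval. By Proposition \ref{prop:bundle}, the ranks of the tori satisfy the recursion \eqref{eq:d}. So $\TT_{v,w}$ has rank $d_{v,w}$, by induction on $\ell(w)$. The other assertions follow from Proposition \ref{prop:R} and Theorem \ref{thm:cluster}(3).
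\end{proof}

\subsection{Brick varieties}
Write $\Ri_t=\Ri_{v_t,w_t}$ and $\Pi_t=\pi_{i_t}(\Ri_{v_{t-1},w_t})$.

\begin{lemma}\label{lem:fiber}
With the reduced structure on the right,
\[
\brick(\bi)=\Ri_0\times_{\Pi_1}\Ri_1\times_{\Pi_2}\cdots\times_{\Pi_r}\Ri_r.
\]
Each projection $p_t:\brick(\bi)\to\Ri_t$ is surjective with connected fibers.
\end{lemma}

\begin{proof}
The varieties $X_{w_t}\supseteq X_{w_{t-1}}$ and $X^{v_{t-1}}\supseteq X^{v_t}$ are unions of fibers of $\pi_{i_t}$. For a point of $\brick(\bi)$, upward induction thus gives $\B^t\in X_{w_t}$, and downward induction gives $\B^t\in X^{v_t}$. The reverse inclusion holds because $\Ri_0=\{\B_+\}$ and $\Ri_r=\{\delta\B_+\}$. Each $p_t$ is a composition of base changes of the maps $\Ri_{k-1}\to\Pi_k$ and $\Ri_k\to\Pi_k$, which are proper and surjective with connected fibers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brick}]
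Let
\[
S=\Big\{(g_0,\dots,g_r)\in\prod_t\TT_{v_t,w_t}\ \Big|\ g_{t-1}\text{ and }g_t\text{ agree on }\Pi_t\text{ for all }t\Big\}.
\]
By Lemma \ref{lem:fiber}, $S$ acts faithfully on $\brick(\bi)$, commuting with $T$. Choose the components of an element of $S$ from left to right, starting with $g_0=1$. By Proposition \ref{prop:bundle}, the possible $g_t$ always form a nonempty coset of $\ker(\TT_{v_t,w_t}\to\Aut(\Pi_t))$. This kernel is $\C^\times$ if $t$ is free and split, and is trivial otherwise. Hence $S$ is a torus whose rank is the number of free split positions, and $S\subseteq\mathbb S_\bi$.

Conversely, $\mathbb S_\bi$ acts on each $\Ri_t$ by Blanchard's lemma. This action commutes with $T$, so it factors through $\TT_{v_t,w_t}$. The actions on $\Ri_{t-1}$ and $\Ri_t$ agree on $\Pi_t$, since $\pi_{i_t}p_{t-1}=\pi_{i_t}p_t$. Thus $\mathbb S_\bi=S$. In particular it is a maximal torus. The minimal complexity is the number of free positions that are not split, which proves (1).

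By Lemma \ref{lem:logCY}, $\TT_\bi$ is a torus. It contains the image of $T$, so it is the identity component of the subgroup of $S$ that preserves every $D_t$. The projection $p_t$ maps $D_t$ onto $\Ri_{t-1}\cap\Ri_t=X^{v_t}\cap X_{w_{t-1}}$. So $g\in S$ preserves $D_t$ if and only if $g_{t-1}$ and $g_t$ agree on this intersection.

If $t$ is not stationary, the intersection is empty or $\pi_{i_t}$ is injective on its open stratum. Both $g_{t-1}$ and $g_t$ preserve that stratum, so the condition is automatic. If $t$ is stationary, then $\Ri_{t-1}=\Ri_t$ and the condition is $g_t=g_{t-1}$. In the construction from left to right, this removes one factor $\C^\times$ for each stationary split position. This proves (2).
\end{proof}

\begin{remark}\label{rem:BS}
Replacing every $v_t$ by $e$, the same proof applies to the Bott--Samelson variety of any word $\bi$. A maximal torus of its automorphism group has rank $\#\{t\mid s_{i_t}\not\leq w_ts_{i_t}\}$.
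\end{remark}

\section{Toric brick varieties and subword complexes}\label{sec:toric}

\subsection{Toric brick varieties}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
The equivalence of (b) and (d) is Theorem \ref{thm:brick}(1). If $t$ is free then $I_t=J_t$, so (a) implies (b) by Lemma \ref{lem:lattice}. Conversely, assume (b) and suppose that $I_{t-1}$ is a lattice. It contains the lower half of $J_t$, so both halves are lattices. Then $I_t$ is a lattice by Lemma \ref{lem:lattice}, and (a) follows by induction.

Deleting the stationary letters does not change the set of intervals $I_t$, and it creates no new stationary positions. So it remains to show that a word without stationary positions satisfies (a) and (b) if and only if it is double root free. Write $s=s_{i_t}$.

Suppose that $t$ is free and not split. Since $t$ is not stationary, $v_ts\leq w_ts=w_{t-1}$. Take a reduced subword for $v_ts$ in $i_1\cdots i_{t-1}$, then the position $t$, then all later positions that are not free. This subword has product $\delta$ and is not reduced, so $\bi$ has a double root.

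Now assume (a) and (b). We show by induction on $t$ that a subword of $i_1\cdots i_t$ with product $x\in I_t$ is reduced. If it omits $t$, then $x\in I_{t-1}$ and we are done. Otherwise $xs\in I_{t-1}$, and it suffices to show that $xs<x$. Suppose that $x<xs$. Then $[v_{t-1},xs]$ is a saturated subinterval of the lattice $I_{t-1}$, so $v_{t-1}s\not\leq x$. As $v_t\leq x$, the position $t$ is free. It is not stationary, so $v_{t-1}s\leq xs\leq w_{t-1}=w_ts$. This contradicts (b).
\end{proof}

\subsection{Cones of lattice intervals}
We recall the construction of Gao and Gui. Let $\mathfrak h^*$ be the real reflection representation used in \cite{GG}, and let $\alpha_\tau$ be the positive root of a reflection $\tau$. Let $V_{v,w}$ be the space of functions $\varphi:[v,w]\to\mathfrak h^*$, modulo constants, such that
\begin{equation}\label{eq:edge}
\varphi(x\tau)-\varphi(x)\in\R\alpha_\tau\qquad\text{whenever }x,x\tau\in[v,w].
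\end{equation}
For a cover $x\lessdot y=x\tau$, define $\lambda_{x,y}\in V_{v,w}^*$ by $\varphi(y)-\varphi(x)=\lambda_{x,y}(\varphi)\alpha_\tau$.

\begin{theorem}[{\cite[Lemmas 3.1, 3.2 and the proof of Theorem 1.1]{GG}}]\label{thm:GG}
Let $[v,w]$ be a lattice.
\begin{enumerate}
\item The functionals $\lambda_{x,y}$ along any maximal chain form a basis of $V^*_{v,w}$.
\item If $x\lessdot a\lessdot y$ and $x\lessdot b\lessdot y$ with $a\neq b$, then $\lambda_{x,b}\in\R\lambda_{x,a}+\R_{>0}\lambda_{a,y}$.
\item Put $K_{v,a}=\operatorname{cone}\{\lambda_{v,b}\mid v\lessdot b\leq a\}$. Then $K_{v,w}$ is pointed, and $a\mapsto K_{v,a}$ is an isomorphism from $[v,w]$ onto its face lattice.
\end{enumerate}
\end{theorem}

By (1), the face $K_{v,a}$ is linearly isomorphic to the cone of the interval $[v,a]$, so the notation is unambiguous. If a saturated interval $[v,ws]$ is a lattice, its atoms are $vs$ and the atoms of $[v,w]$. With $\rho=\lambda_{v,vs}$, it follows that
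\begin{equation}\label{eq:pyramid}
K_{v,as}=K_{v,a}\oplus\R_{\geq0}\rho\qquad\text{for }a\in[v,w].
\end{equation}

\begin{lemma}\label{lem:cut}
Let $[v,ws]$ be saturated, and suppose that its halves are lattices. There is an isomorphism $V^*_{vs,ws}\cong V^*_{v,w}$ under which the cones
\[
K_{vs,a}\quad(a\in[vs,ws]),\qquad\qquad K_{vs,a}\oplus\R_{\geq0}\rho\quad(vs\leq a\leq w)
\]
form a subdivision of $K_{v,w}$, where $\rho=\lambda_{v,vs}$. The smallest faces of $K_{v,w}$ containing them are $K_{v,a^-}$ and $K_{v,a}$, respectively. The subdivision is trivial in the split case, and is the cut by a single hyperplane otherwise.
\end{lemma}

\begin{proof}
In the split case, the isomorphism $x\mapsto xs$ of the two halves and the map $\varphi\mapsto s\varphi(\,\cdot\,s)$ identify the two cones. So assume that $vs\leq w$.

\emph{Step 1: the isomorphism.} Given $\varphi\in V_{v,w}$, add a multiple of $\alpha_s$ to arrange $\varphi(vs)=s\varphi(v)$. We claim that $\epsilon(x)=\varphi(xs)-s\varphi(x)$ vanishes whenever $x$ and $xs$ lie in $[v,w]$. Note that $\epsilon(x)\in\R\alpha_s$ and $\epsilon(xs)=-s\epsilon(x)$. We may thus assume $v<x<xs$. Choose $x'$ with $v\leq x'\lessdot x=x'\tau$. Then $\tau\neq s$ and $x's\in[v,w]$, and $\epsilon(x')=0$ by induction. By \eqref{eq:edge}, $\epsilon(x)-\epsilon(x')\in\R s\alpha_\tau$. So $\epsilon(x)=0$.

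The rule $\varphi(xs)=s\varphi(x)$ therefore extends $\varphi$ to $[v,ws]$. The extension satisfies \eqref{eq:edge}. This is clear for $\tau=s$. For $\tau\neq s$, the conditions for $x<y=x\tau$ and for $xs<ys$ are equivalent, and one of these two pairs lies in $[v,w]$. Moreover, $\lambda_{xs,ys}=\lambda_{x,y}$ when both pairs are covers.

Restriction to the upper half gives a linear map $V_{v,w}\to V_{vs,ws}$. If the restriction is constant, then its value $\varphi(w)=\varphi(ws)$ is fixed by $s$, so $\varphi$ is constant. The map is thus injective, and it is bijective by Theorem \ref{thm:GG}(1).

\emph{Step 2: the rays.} Let $b$ be an atom of $[vs,ws]$. We claim that $\lambda_{vs,b}$ lies in the relative interior of $K_{v,b^-}$. If $bs<b$, then $\lambda_{vs,b}=\lambda_{v,bs}$. Every generator of $K_{v,w}$ other than $\rho$ arises in this way.

If $bs>b$, then $b\leq w$. Write $[v,b]=\{v,vs,c,b\}$, so that $[vs,bs]=\{vs,b,cs,bs\}$. Theorem \ref{thm:GG}(2) for $[v,b]$ gives $\lambda_{vs,b}=p\rho+q\lambda_{v,c}$ with $q>0$. It also shows that $\rho$ is a positive multiple of $\lambda_{c,b}$ modulo $\lambda_{v,c}$. Applied to $[vs,bs]$, it shows that $\lambda_{vs,b}$ is a positive multiple of $\lambda_{cs,bs}=\lambda_{c,b}$ modulo $\lambda_{vs,cs}=\lambda_{v,c}$. Hence $p>0$, and the claim follows.

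Consequently, $K_{vs,a}\subseteq K_{v,x}$ if and only if $b^-\leq x$ for every atom $b$ of $[vs,a]$. Since $a$ is the join of these atoms, this is equivalent to $a\leq x^+$, that is, to $a^-\leq x$.

\emph{Step 3: the cut.} By Step 2, $K_{v,w}=K_{vs,ws}+\R_{\geq0}\rho$, and the extreme ray $\rho$ is not in $K_{vs,ws}$. A coatom $c\neq w$ of $[vs,ws]$ satisfies $cs<c$. The facet $K_{vs,c}$ then lies in the facet $K_{v,cs}$ of $K_{v,w}$, so $\rho$ satisfies its inequality. Thus $\rho$ violates only the inequality of the facet $K_{vs,w}$. The span of this facet cuts $K_{v,w}$ into $K_{vs,ws}$ and $K_{vs,w}\oplus\R_{\geq0}\rho$, whose faces are the listed cones. Finally, $K_{vs,a}\oplus\R_{\geq0}\rho$ lies in $K_{v,a}$ and has the same dimension.
\end{proof}

\subsection{Polytopal realizations}

\begin{proof}[Proof of Theorem \ref{thm:polytopal}]
Let $\cP_t$ be the set of pairs $(a,F)$ with $F\subseteq[t]$ and $v_t\leq a\leq\delta_t(F)$. Here $\delta_t(F)$ is the Demazure product of $i_1\cdots i_t$ with the positions in $F$ deleted. By induction on $t$, we construct the normal fan $\Sigma_t$ of a polytope, a linear copy of $K_{v_t,w_t}$ and vectors $u_k$, such that the cones of $\Sigma_t$ are exactly the distinct cones
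\[
K(a,F)=K_{v_t,a}\oplus\bigoplus_{k\in F}\R_{\geq0}u_k,\qquad(a,F)\in\cP_t.
\]
For $t=0$ take the zero fan. For $t=r$ we must have $a=\delta$, so $\Sigma_r$ is simplicial with underlying complex $\Delta(\bi,\delta)$. This will prove the theorem.

Write $s=s_{i_t}$ and $J_t=[v,ws]$. For $F\subseteq[t-1]$ and $a\geq v_t$, we have
\begin{equation}\label{eq:pairs}
(a,F)\in\cP_t\iff(a^-,F)\in\cP_{t-1},\qquad
(a,F\cup\{t\})\in\cP_t\iff(a,F)\in\cP_{t-1}.
\end{equation}
There are four cases. In the first three, $J_t$ is a lattice, so it is split and \eqref{eq:pyramid} applies.

\emph{Case 1: $I_{t-1}=[v,w]$ and $I_t=J_t$.} Take the product of $\Sigma_{t-1}$ with the complete fan of a line, and call the new rays $\rho$ and $u_t=-\rho$. Each old pair $(a,F)$ gives the pairs $(a,F)$, $(as,F)$ and $(a,F\cup\{t\})$, as required by \eqref{eq:pairs}.

\emph{Case 2: $I_{t-1}=I_t=J_t$.} Let $\Sigma_{t-1}$ be the inner normal fan of $P$, and let $\langle m,\rho\rangle\geq c$ be the facet inequality of the ray $\rho$. Let $\Sigma_t$ be the inner normal fan of the wedge
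\[
\{(m,y)\mid m\in P,\ c-\langle m,\rho\rangle\leq y\leq0\}.
\]
The ray $\rho$ is replaced by $\rho'=(\rho,1)$ and $u_t=(0,-1)$. An old cone $K(a,F)$ with $a\in[v,w]$ does not contain $\rho$. It gives three cones: itself, and its sums with $\rho'$ and with $u_t$. These correspond to $(a,F)$, $(as,F)$ and $(a,F\cup\{t\})$. An old cone $K(as,F)$ gives the sum of $K(a,F)$ with both $\rho'$ and $u_t$, which corresponds to $(as,F\cup\{t\})$. This agrees with \eqref{eq:pairs}, and $K_{v,w}\oplus\R_{\geq0}\rho'$ is again a linear copy of $K_{v,ws}$.

\emph{Case 3: $I_{t-1}=J_t$ and $I_t=[vs,ws]$.} Keep the same fan, put $u_t=\rho$, and identify $K_{vs,ws}$ with $K_{v,w}$ by Lemma \ref{lem:cut}. For $a\in[v,w]$, the old pairs $(a,F)$ and $(as,F)$ become $(as,F)$ and $(as,F\cup\{t\})$.

\emph{Case 4: $I_{t-1}=[v,w]$ and $I_t=[vs,ws]$.} Subdivide the first summand of every old cone $K(x,F)$ as in Lemma \ref{lem:cut}, and put $u_t=\rho$ if $vs\leq w$. By that lemma and \eqref{eq:pairs}, the new cones are indexed by $\cP_t$. If the subdivision is nontrivial, let $h$ be a linear form defining the cut. Put $\psi(z+\sum c_ku_k)=\max(h(z),0)$ for $z\in K_{v,x}$ and $c_k\geq0$. This defines a continuous function on the whole space. On each old cone it is convex, and its domains of linearity are the new cones. Adding a small positive multiple of $\psi$ to a strictly convex support function for $\Sigma_{t-1}$ gives one for $\Sigma_t$. So $\Sigma_t$ is the normal fan of a polytope.
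\end{proof}

\section{Applications to projected Richardson varieties}\label{sec:projected}

In this section $\G$ is a simple algebraic group. If $\G$ is simply laced, we regard all roots as short. In type $B_n$, the positive roots are $e_j$ and $e_j\pm e_k$ for $j<k$, and we call $e_j$ the \emph{leading term} of $e_j\pm e_k$. Let $\cL(\lambda)=\G\times^{\B_+}\C_{-\lambda}$. The relative tangent bundle of $\pi_i$ is then $\cL(\alpha_i)$.

\subsection{A vanishing lemma}
Call a pair $(\beta,w)$ \emph{admissible} if $\beta$ and $w\beta$ are positive roots and one of the following holds: $\beta$ is short, or $\G$ has type $B_n$, $\beta$ is long and $w$ sends its leading term to a positive root.

\begin{lemma}\label{lem:vanishing}
If $(\beta,w)$ is admissible, then $H^q(\Ri_{v,w},\cL(\beta))^T=0$ for all $q$ and all $v\leq w$.
\end{lemma}

\begin{proof}
We use induction on $\ell(w)$, in the spirit of \cite{Dem1}. For $w=e$ the only weight is $-\beta\neq0$. Otherwise write $w=us>u$. Let $\alpha$ be the root of $s$, and put $m=\langle\beta,\alpha^\vee\rangle$.

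Let $\bi$ consist of a reduced word for $u$, then $s$, then a reduced word for $v^{-1}w_\circ$. If $vs>v$, choose the last word to begin with $s$. Put $Y=\brick(\bi)$ and $t=\ell(w)$. By \cite[Appendix A]{KLS}:
\begin{itemize}
\item $p_t$ is a resolution of $\Ri_{v,w}$;
\item $D_t$ is empty or is a resolution of $\Ri_{v,u}$;
\item $p_{t-1}$ is a resolution of $\Ri_{v^-,u}$, or a $\PP^1$-bundle followed by such a resolution.
\end{itemize}
Richardson varieties have rational singularities, so pullback along these maps preserves the cohomology of line bundles.

There is an equivariant isomorphism $p_t^*\cL(\beta)\cong p_{t-1}^*\cL(s\beta)\otimes\cO(mD_t)$. Indeed, it is pulled back from $\G/\B_+\times_{\G/\Par_s}\G/\B_+$, where the two sides have the same degree on the fibers of the first projection and agree on the diagonal. We also have $T$-equivariant exact sequences
\[
0\to p_{t-1}^*\cL(s\beta)((j-1)D_t)\to p_{t-1}^*\cL(s\beta)(jD_t)\to p_t^*\cL(s\beta+j\alpha)|_{D_t}\to0.
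\]
It therefore suffices to show that $(s\beta+j\alpha,u)$ is admissible for $j=0$, for $1\leq j\leq m$, and for $m<j\leq0$.

Since $w\beta>0>w\alpha$, we have $\beta\neq\alpha$. So all these roots $s\beta+j\alpha$ are positive. For $j\geq0$, the root $u(s\beta+j\alpha)=w\beta+ju\alpha$ is positive as well. If $\beta$ is short, then $|m|\leq1$, and only the short roots $s\beta$ and, for $m=1$, $\beta$ occur. This settles the short case.

Now let $\beta=e_a\pm e_b$ in type $B_n$, with $a<b$. A negative $j$ occurs only if $\alpha=e_n$ and $\beta=e_a-e_n$. It gives the short root $e_a$, and $ue_a=we_a>0$. It remains to check the leading terms of $s\beta$ and, if $m>0$, of $\beta$. If $\alpha=e_{a-1}-e_a$, then $m=-1$ and $s\beta$ has leading term $se_a$. For any other $\alpha$, we have
\[
ue_a=we_a+\langle e_a,\alpha^\vee\rangle u\alpha>0,
\]
and the leading term of $s\beta$ is $e_a$ or $se_a$. Since $u(se_a)=we_a>0$, all the pairs are admissible.
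\end{proof}

\subsection{Maximal tori}

\begin{proof}[Proof of Theorem \ref{thm:projected}]
Assume (b), and let $\pi:\G/\B_+\to\G/\Par$ be the projection. The open strata of all models of $\Pi$ map isomorphically onto the same open subset of $\Pi$, and some model has $w$ minimal in $wW_\Par$ \cite[Sections 2 and 3]{KLS}. By Proposition \ref{prop:R}, the torus does not depend on the model. So we use such a model $\Ri=\Ri_{v,w}$.

The relative tangent bundle $\cT_\pi$ has an equivariant filtration with quotients $\cL(\beta)$ for $\beta\in\Phi_\Par^+$. Since $w\Phi_\Par^+$ consists of positive roots, (b) makes every such pair $(\beta,w)$ admissible. Hence $H^1(\Ri,\cT_\pi)^T=0$ by Lemma \ref{lem:vanishing}.

Let $\xi$ be a $T$-invariant vector field on $\Pi$. It gives an invariant section of $\pi^*\cT_{\G/\Par}$ over $\Ri$. By the vanishing, this lifts to an invariant section $\tilde\xi$ of $\cT_{\G/\B_+}|_\Ri$.

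The normal bundle of $C_w$ is equivariantly trivial, and the weights of its fiber are negative roots. The weights of the coordinate functions on $C_w$ are also negative roots. So this bundle has no nonzero invariant section over the closed subvariety $\Ri\cap C_w$. Thus $\tilde\xi$ is tangent to $C_w$ along $\Ri\cap C_w$. In the same way it is tangent to $C^v$ along $\Ri\cap C^v$. By transversality, it is tangent to $\Ri^\circ_{v,w}$. Since $\Ri$ is reduced, $\tilde\xi$ is a vector field on $\Ri$, so $\tilde\xi\in\Lie\TT_{v,w}$. It projects to $\xi$.

We have shown that $Z(\Pi)=\TT_{v,w}$, which gives (a). Then $\Pi$ is toric if and only if $d_{v,w}=\ell(w)-\ell(v)$, that is, if and only if $[v,w]$ is a lattice.

Now assume that (b) fails. We first find a parabolic subsystem $\Psi$ of type $B_2$ or $G_2$ that meets $\Phi_\Par$ in exactly one pair of long roots.
\begin{itemize}
\item In type $G_2$, take the whole root system.
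\item In type $C_n$, we have $2e_n\in\Phi_\Par$ and $e_1-e_n\notin\Phi_\Par$. Take the roots in the span of $e_1,e_n$.
\item In type $B_n$, there is a $j$ with $e_j-e_{j+1}\in\Phi_\Par$ and $e_j\notin\Phi_\Par$. Take the roots in the span of $e_j,e_{j+1}$.
\item In type $F_4$, a long root of $\Phi_\Par$ lies in three subsystems $B_2$, which together span the whole space. Take one that is not contained in $\Phi_\Par$.
\end{itemize}
Write $\Psi=x^{-1}\Phi_J$, where $J$ is the pair of nodes on the multiple edge and $x$ is minimal in $W_Jx$. Let $L$ be the standard Levi subgroup of $J$. The $L$-orbit of $x\B_+$ is the flag variety of $L$. For $u\in W_J$, its Schubert variety $X_u$ is $\Ri_{x,ux}$: it is contained in $\Ri_{x,ux}$ and has the same dimension.

The $L$-orbit $\Pi$ of $x\Par$ is the partial flag variety of $L$ with a long Levi root. It is $\PP^3$ in type $B_2$, and the five-dimensional quadric in type $G_2$; these are two of Demazure's exceptional cases \cite{Dem2}. In both cases $\Aut^\circ(\Pi)$ has rank $3$. For a suitable $u$, the variety $\Ri_{x,ux}\cong X_u$ is a model of $\Pi$. By Theorem \ref{thm:richardson} and \eqref{eq:d}, its torus has rank $d_{e,u}=2$. So (a) fails.
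\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:flop}
Take one mutable variable $x$, frozen variables $y,z$, and the exchange relation $xx'=y^2+z^2$. The group $\TT_A$ has two components and contains the involution $y\mapsto-y$. The closure of $\operatorname{Spec}A$ in $\PP^4$ is a quadric cone whose vertex lies in the boundary. Let $X$ be the small projective resolution obtained by blowing up the plane $x=y+\sqrt{-1}\,z=0$.

The boundary divisors are $y=0$, $z=0$ and the section at infinity, and $\Omega$ has a pole along each. So $\TT_A^\circ$ acts on $X$. The involution exchanges the two families of planes in the cone. It therefore induces the Atiyah flop, and is not regular on $X$.
\end{example}

\begin{example}
Let $\bi=11\cdots1$ have length $r\geq2$. The positions $1,\dots,r-1$ are free and split, and all of them except the first are stationary. So $\TT_\bi$ has rank $1$ and $\mathbb S_\bi$ has rank $r-1$, in agreement with $\brick(\bi)\cong(\PP^1)^{r-1}$. In the proof of Theorem \ref{thm:polytopal}, repeated wedges over a segment give a simplex.
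\end{example}

\begin{example}
In type $A_3$, let $\bi=32123\,1\,32123$. The free positions are $1,2,3,5,6$, and all of them are split. Only position $6$ is stationary. There $v_5=v_6=1324$ and $w_5=w_6=4231$ in one-line notation, and $3124\not\leq2431$.

The variety $\brick(\bi)$ has dimension $5$, and the tori $T$, $\TT_\bi$ and $\mathbb S_\bi$ have ranks $3$, $4$ and $5$. Thus $\brick(\bi)$ is toric, and $\Delta(\bi,w_\circ)$ is the boundary of a five-dimensional polytope. The word has a double root, although its stationary letter cannot be moved next to another letter $1$ by commutations.
\end{example}

\begin{thebibliography}{CGGLSS}

\bibitem[BB]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem[BGS]{BGS} L. Bossinger, M. Gorsky and J. Simental, \emph{Torus actions on compactified braid varieties and polytopality of subword complexes}, arXiv:2609.12414.

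\bibitem[Br1]{Bri1} M. Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math. 94, AMS, 2017.

\bibitem[Br2]{Bri2} M. Brion, \emph{Linearization of algebraic group actions}, Handbook of Group Actions IV, 2018.

\bibitem[CGGLSS]{CGGLSS} R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen and J. Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. 38 (2025).

\bibitem[CKP]{CKP} B. N. Chary, S. S. Kannan and A. J. Parameswaran, \emph{Automorphism group of a Bott--Samelson--Demazure--Hansen variety}, Transform. Groups 20 (2015).

\bibitem[De1]{Dem1} M. Demazure, \emph{A very simple proof of Bott's theorem}, Invent. Math. 33 (1976).

\bibitem[De2]{Dem2} M. Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. 39 (1977).

\bibitem[EFMS]{EFMS} J. Enwright, L. Francone, J. Moraga and H. Spink, \emph{Fano compactifications of mutation algebras}, arXiv:2512.21839.

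\bibitem[Es]{Esc} L. Escobar, \emph{Brick manifolds and toric varieties of brick polytopes}, Electron. J. Combin. 23 (2016).

\bibitem[GG]{GG} Y. Gao and T. Gui, \emph{Lattice Bruhat intervals are polytopal}, arXiv:2610.17798.

\bibitem[GHK]{GHK} M. Gross, P. Hacking and S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015).

\bibitem[GKSB]{GKSB} E. Gorsky, S. Kim and M. Sherman-Bennett, \emph{Unexpected toric Richardson varieties}, arXiv:2603.29260.

\bibitem[Ii]{Iit} S. Iitaka, \emph{On logarithmic Kodaira dimension of algebraic varieties}, Complex Analysis and Algebraic Geometry, Iwanami, 1977.

\bibitem[KLS]{KLS} A. Knutson, T. Lam and D. Speyer, \emph{Projections of Richardson varieties}, J. Reine Angew. Math. 687 (2014).

\bibitem[KM]{KM} A. Knutson and E. Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. 184 (2004).

\bibitem[KS]{KS} S. Kumar and K. Schwede, \emph{Richardson varieties have Kawamata log terminal singularities}, Int. Math. Res. Not. (2014), arXiv:1203.6126.

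\bibitem[Ku]{Kum} S. Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.

\bibitem[Li]{Li} Z. Li, \emph{Polytopal realization of double root free subword complexes}, arXiv:2611.18518.

\bibitem[Mc]{McN} A. McNeill, \emph{There are no unexpected toric positroid varieties}, arXiv:2610.35914.

\bibitem[MR]{MR} B. Marsh and K. Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory 8 (2004).

\bibitem[MT]{MT} T. C. Martinez and M. J. Tyler, \emph{Toric Richardson varieties and slice links}, arXiv:2609.28536.

\bibitem[PS1]{PS1} V. Pilaud and C. Stump, \emph{Brick polytopes of spherical subword complexes and generalized associahedra}, Adv. Math. 276 (2015).

\bibitem[PS2]{PS2} V. Pilaud and C. Stump, \emph{EL-labelings and canonical spanning trees for subword complexes}, Discrete Geometry and Optimization, Springer, 2013.

\end{thebibliography}

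\end{document}
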